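# Second harmonic generation: solvability of the Goursat problem and conversion of the fundamental wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Goursat problem for second harmonic generation and its matrix analog is solved for summable data, with no prior assumption that a solution exists. The forward problem is always solvable, and the backward problem is solvable exactly when an explicit operator is a strict contraction. Every pulse of finite energy is shown to be completely converted into the second harmonic, and the unconverted energy is found in the matrix case. Power rates of conversion are characterized by the growth of a monodromy matrix. For smooth detuned pulses an $x^{-1/3}$ law is proved with its exact constant.

## 1 Introduction

The amplitudes $u_1$ and $u_2$ of a fundamental wave and its second harmonic satisfy the second harmonic generation (SHG) equations

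$$\partial_xu_1=-2\overline{u_1}u_2,\qquad \partial_tu_2=u_1^2 .\tag{1.1}$$

In the Goursat problem on the semi-strip $x\ge0$, $0\le t\le T$, one prescribes the *pulse* $u(t)=u_1(0,t)$ and the *seed* $u_2(x,0)$. The energy left in the fundamental wave at distance $x$ is

$$\mathcal E(x)=\int_0^T|u_1(x,t)|^2dt .$$

For real data, (1.1) reduces to the Liouville equation (see [14]). With zero seed one then has $\mathcal E(x)=\mathcal E(0)/(1+2x\mathcal E(0))$. Phase modulation destroys this reduction.

Kaup [4] found the Lax pair of (1.1). Kaup and Steudel [5, 15] developed inverse scattering on a finite interval and studied asymptotics by means of virtual solitons. Self-similar solutions appear in [6], and breathers on a nonzero background in [3].

The closest work is Sakhnovich's paper [12], which also introduced a matrix analog of (1.1). Its main Theorems 3.1 and 3.2 assume a continuously differentiable solution on the semi-strip, with $t\geq 0$ or $t\le0$, and recover it from the evolution of the Weyl function. See [13] for later developments of this method. Those theorems do not decide whether the solution exists or how it behaves as $x\to\infty$.

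We answer both questions.

* Section 3 gives an exact solvability criterion in both time directions, and a determinant formula for the solution. The data are only summable and the potential may be rectangular.
* Section 4 proves that $\mathcal E(x)\to0$ for every square summable pulse and seed. It also computes the limit in the matrix case.
* Section 5 gives, for zero seed, a necessary and sufficient condition for each power rate $x^{-\gamma}$, $0<\gamma<1$.
* Section 6 proves, for zero seed and a smooth pulse $u=|u|e^{i\theta}$ with $|u|^2\theta'\ne0$, that

$$\mathcal E(x)\sim\frac32\Big(\frac\tau2\Big)^{4/3}x^{-1/3},\qquad \tau=\int_0^T|u|\,|\theta'|^{1/2}dt .\tag{1.2}$$

We know of no earlier proof of these statements. When $\theta'$ changes sign we obtain the order $x^{-1/3}$, but not the constant.

Several tools are borrowed. The formulas of Section 3 have the form of the generalized Bäcklund–Darboux transformation (GBDT) of [12, Section 4], with a Volterra operator in place of the parameter matrix. Operator parameters in such formulas were used by Marchenko [9]. Our growth estimates follow the proof of the Krein–de Branges formula and Romanov's method [10, 11]. Attraction to a self-similar solution is known for stimulated Raman scattering [1].

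We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Hilbert–Schmidt norm of a matrix. The singular values of an operator are $\sigma_1\ge\sigma_2\ge\dots$, and $\mathbb C_+$ is the open upper half-plane. The relation $f\asymp g$ means that $f/g$ lies between two positive constants.

## 2 Preliminaries

**2.1.** Let $m=m_1+m_2$, let $v$ be an $m_1\times m_2$ matrix function, and put

$$j=\begin{bmatrix}I_{m_1}&0\\0&-I_{m_2}\end{bmatrix},\qquad V=\begin{bmatrix}0&v\\v^*&0\end{bmatrix}.$$

For $\varepsilon=\pm1$ consider the system

$$H_x=i(VjH-HjV),\qquad iv_t=2\varepsilon H_{12},\qquad H\geq 0,\tag{2.1}$$

where $H_{kl}$ are the blocks of the $m\times m$ matrix $H$. The second equation is equivalent to $V_t=-i\varepsilon[j,H]$.

The *forward* case $\varepsilon=1$ is the system of [12]. The *backward* case $\varepsilon=-1$ is the same system on $t\le0$, after the change $t\to-t$. The data are

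$$H(0,t)=H_0(t)=\beta_0(t)^*\beta_0(t),\qquad v(x,0)=v_0(x),$$

where $\beta_0\in L^2(0,T)$ is a $d\times m$ matrix function and $v_0\in L^1_{\rm loc}[0,\infty)$. Every summable $H_0\ge0$ has this form.

**Definition 2.1.** A solution on $[0,X]\times[0,T]$ is an absolutely continuous map $x\mapsto H(x,\cdot)\in L^1(0,T)$ with $H(0,\cdot)=H_0$ that satisfies the first equation in (2.1), where

$$v(x,t)=v_0(x)-2i\varepsilon\int_0^tH_{12}(x,s)\,ds .$$

This is an ordinary differential equation for Hermitian matrix functions in $L^1(0,T)$. On bounded sets its right-hand side has Lipschitz constant $C(1+|v_0(x)|)$. So there is a unique maximal solution, defined for $0\le x<x_*$. If $x_*<\infty$, its $L^1$ norm is unbounded.

Define $\beta$ by

$$\beta_x=-i\beta jV,\qquad \beta(0,t)=\beta_0(t).\tag{2.2}$$

Then $\beta^*\beta$ and $H$ solve the same linear problem, so $H=\beta^*\beta\ge0$. By (2.2), $\beta j\beta^*$ does not depend on $x$.

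Taking the trace in (2.1) gives $\operatorname{tr}H_x=-\varepsilon\,\partial_t|v|^2$. Hence

$$E(x):=\int_0^T\operatorname{tr}H(x,t)\,dt\quad\text{satisfies}\quad E'(x)=\varepsilon\big(|v_0(x)|^2-|v(x,T)|^2\big).\tag{2.3}$$

SHG is the case $m_1=m_2=1$, $\beta=[\overline{u_1}\ \ u_1]$, $v=-2iu_2$. In this case $E=2\mathcal E$ and $jH$ is nilpotent.

**2.2.** Put $G=i(zj+jV)$ and $F=i\varepsilon z^{-1}jH$, and define $W(x,t,z)$ and $R(x,t,z)$ by

$$W_x=GW,\quad W(0,t,z)=I;\qquad R_t=FR,\quad R(x,0,z)=I .$$

System (2.1) says that $F_x=G_t+[G,F]$, that is, $R^{-1}F_xR=(R^{-1}GR)_t$. Variation of constants gives

$$R_x=R\int_0^tR^{-1}F_xR\,ds=G(x,t,z)R-RG(x,0,z).$$

So the factorization used in [12] holds in our class:

$$W(x,t,z)R(0,t,z)=R(x,t,z)W(x,0,z).\tag{2.4}$$

The matrix $R$ is entire in $1/z$, and

$$\begin{gathered}\|R(x,T,z)\|\le e^{E(x)/|z|},\qquad R(x,t,\bar z)^*jR(x,t,z)=j,\\ (R^*jR)_t=\frac{2\varepsilon\operatorname{Im}z}{|z|^2}R^*HR .\end{gathered}\tag{2.5}$$

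**2.3.** Let $v(\cdot,t)\in L^1_{\rm loc}[0,\infty)$ and $z\in\mathbb C_+$. By [2], there is a unique $m_2\times m_1$ matrix $f(t,z)$ such that the columns of $W(\cdot,t,z)\begin{bmatrix}I\\f(t,z)\end{bmatrix}$ are square summable on $(0,\infty)$. This is the Weyl function, and $\|f\|\le1$.

Let $\varepsilon=1$ and $x_*=\infty$, and put

$$Y(x,t)=\begin{bmatrix}Y_1\\Y_2\end{bmatrix}=R(x,t,z)W(x,0,z)\begin{bmatrix}I\\f(0,z)\end{bmatrix}.$$

By (2.4), $Y_x=GY$, and so $(Y^*jY)_x=-2\operatorname{Im}z\,Y^*Y$. At $t=0$ this gives $Y^*jY=2\operatorname{Im}z\int_x^\infty Y^*Y>0$. By (2.5), $Y^*jY>0$ for all $t\geq 0$.

It follows that $Y(\cdot,t)$ is square summable, $Y_1$ is invertible, and $\varphi(x,t,z):=Y_2Y_1^{-1}$ is a contraction. Thus $\varphi(0,t,z)=f(t,z)$, and with $R=R(x,t,z)$,

$$\varphi(x,t,z)=\big(R_{21}+R_{22}\varphi(x,0,z)\big)\big(R_{11}+R_{12}\varphi(x,0,z)\big)^{-1}.\tag{2.6}$$

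At $x=0$ this is the evolution formula of [12], written for contractive Weyl functions.

## 3 Goursat problem

Fix $t\in(0,T]$. On $\mathcal H=L^2((0,t),\mathbb C^d)$ introduce the Volterra operator

$$(Ag)(s)=i\varepsilon\beta_0(s)j\int_0^s\beta_0(r)^*g(r)\,dr ,$$

and let $B:\mathbb C^m\to\mathcal H$ act by $B\xi=\beta_0(\cdot)\xi$. Define $\Pi(x):\mathbb C^m\to\mathcal H$ and operators $K(x)$, $S(x)$ by

$$\begin{gathered}\Pi_x=-iA\Pi j-i\Pi jV(x,0),\qquad \Pi(0)=B,\\ K(x)=\int_0^x\Pi\Pi^*\,ds,\qquad S=I+\varepsilon K .\end{gathered}\tag{3.1}$$

These objects depend only on the data and on $t$. They exist for all $x\geq0$, and $K$ is of trace class.

**Theorem 3.1.** *The forward problem has a unique solution on the whole semi-strip. The backward problem has a solution on $[0,X]\times[0,T]$, necessarily unique, if and only if $\|K(X)\|<1$ for $t=T$. In both cases*

$$\int_0^tH(x,s)\,ds=\Pi^*S^{-1}\Pi,\qquad v(x,t)=v_0(x)-2i\varepsilon\big(\Pi^*S^{-1}\Pi\big)_{12},\tag{3.2}$$

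*and, for $t=T$,*

$$\log\det S(x)=\varepsilon\int_0^xE(s)\,ds .\tag{3.3}$$

**Proof.** Let $x<x_*$. Define $\widetilde A(x)$ and $\widetilde B(x)$ like $A$ and $B$, with $\beta(x,\cdot)$ in place of $\beta_0$. Put

$$(L(x)g)(s)=\varepsilon\beta(x,s)\int_0^s\beta(x,r)^*g(r)\,dr .$$

Then $L+L^*=\varepsilon\widetilde B\widetilde B^*$ and $\widetilde A-\widetilde A^*=i\varepsilon\widetilde Bj\widetilde B^*$.

We suppress the argument $x$ and use (2.2) together with $V(s)-V(r)=-i\varepsilon\int_r^s[j,H]$. The kernel of $\widetilde A_x$, for $r<s$, equals

$$\varepsilon\beta(s)j\big(V(s)-V(r)\big)j\beta(r)^*=i\beta(s)\Big(\int_r^s[j,H]\Big)\beta(r)^* .$$

The right-hand side is the kernel of $\widetilde AL-L\widetilde A$. Similarly,

$$\beta_x(s)=-i\beta(s)jV(x,0)-\varepsilon\beta(s)\int_0^s(H-jHj).$$

Therefore

$$\widetilde A_x=[\widetilde A,L],\qquad \widetilde B_x+L\widetilde B=-i\widetilde A\widetilde Bj-i\widetilde BjV(x,0).$$

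Let $N$ solve $N_x=NL$, $N(0)=I$. It is boundedly invertible. The first identity gives $N\widetilde AN^{-1}=A$. The second then shows that $N\widetilde B$ solves (3.1), so $N\widetilde B=\Pi$. Moreover $(NN^*)_x=\varepsilon\Pi\Pi^*$. Consequently

$$S=NN^*,\qquad AS-SA^*=i\varepsilon\Pi j\Pi^*,\qquad \Pi^*S^{-1}\Pi=\widetilde B^*\widetilde B .\tag{3.4}$$

The last equality is (3.2). Since $(\log\det S)_x=\varepsilon\operatorname{tr}\Pi^*S^{-1}\Pi$, formula (3.3) follows.

Now take $t=T$. If $\varepsilon=1$, then $S\ge I$. By (3.2), the $L^1$ norm of $H$ is bounded on bounded intervals of $x$, so $x_*=\infty$.

If $\varepsilon=-1$ and $\|K(X)\|<1$, then $S(x)\ge(1-\|K(X)\|)I$ on $[0,X]$, and the same argument gives $x_*>X$. Conversely, if $x_*>X$, then $I-K(X)=NN^*$ is positive and invertible, so $\|K(X)\|<1$. ∎

In particular, Subsection 2.3 applies to all forward data.

## 4 Complete conversion

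Let $h(t)$ be the sum of the moduli of the eigenvalues of $jH_0(t)$.

**Theorem 4.1.** *Let $\varepsilon=1$ and $v_0\in L^2(0,\infty)$. Then $\operatorname{tr}H(x,\cdot)\to h$ in $L^1(0,T)$ as $x\to\infty$, and*

$$\int_0^\infty|v(x,T)|^2dx=\int_0^\infty|v_0|^2dx+\int_0^T(\operatorname{tr}H_0-h)\,dt .\tag{4.1}$$

*In particular, for SHG with any square summable pulse and seed, $\mathcal E(x)\to0$.*

The plane waves of [12, Section 5] have constant $\mathcal E$, so boundedness of the seed would not suffice. We first prove an estimate of Krein–de Branges type (cf. [10]).

**Lemma 4.2.** *Let $Z_t=\zeta M(t)Z$ and $Z(0)=I$, where $M\in L^1(0,T)$. Let $\alpha(t)$ be the largest real part of an eigenvalue of $M(t)$. Then*

$$\limsup_{\zeta\to+\infty}\zeta^{-1}\log\|Z(T)\|\le\int_0^T\alpha\,dt .$$

**Proof.** Let $\mu(M)$ be the largest eigenvalue of $(M+M^*)/2$. Rescaling the Jordan form shows that $\alpha=\inf_n\mu(P_nMP_n^{-1})$, where $\{P_n\}$ is any dense sequence of invertible matrices.

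Given $\delta>0$, dominated convergence lets us keep only finitely many $P_n$, at a cost $\delta$ in the integral. Approximate by finite unions of intervals the sets on which each of them is optimal. This gives a step function $P$ with $\int\mu(PMP^{-1})\le\int\alpha+2\delta$.

On each step, $\partial_t\log|PZ\xi|\le\zeta\mu(PMP^{-1})$ for every vector $\xi\neq0$. The jumps of $P$ and the endpoints contribute a constant independent of $\zeta$. ∎

**Proof of Theorem 4.1.** The nonzero eigenvalues of $jH$ are those of the Hermitian matrix $\beta j\beta^*$, which does not depend on $x$. The trace norm of $\beta j\beta^*$ is at most $|\beta|^2$. Hence $\operatorname{tr}H(x,t)\ge h(t)$.

Let $h_+$ be the sum of the positive eigenvalues of $jH_0$. Then

$$\operatorname{tr}H-h=2(\operatorname{tr}H_{11}-h_+).$$

Since $E\ge0$, (2.3) shows that $v(\cdot,T)\in L^2$ and that $E$ has a finite limit. So the limit

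$$a=\lim_{x\to\infty}\int_0^T\operatorname{tr}H_{11}\,dt$$

exists. It suffices to prove $a\le\int h_+$, since (4.1) then follows from (2.3).

*Step 1.* Take $z=iy$ with $y>0$, and $t\in\{0,T\}$. The contraction $\varphi$ of Subsection 2.3 satisfies $\varphi_x=2y\varphi-i(v^*+\varphi v\varphi)$. As it is bounded,

$$|\varphi(x)|\le2\int_x^\infty e^{-2y(s-x)}|v(s)|\,ds .$$

Thus $\varphi(x)\to0$ as $x\to\infty$, and $\|\varphi\|_{L^2(X,\infty)}\le y^{-1}\|v\|_{L^2(X,\infty)}$. For every $X$,

$$y\int_0^\infty|\operatorname{tr}v\varphi|\,dx\le y\sqrt m\int_0^X|v|\,dx+\int_X^\infty|v|^2dx .$$

So the left-hand side tends to zero as $y\to0$.

Put

$$\Delta(x)=\frac{\det Y_1(x,T)}{\det Y_1(x,0)}=\det\big(R_{11}+R_{12}\varphi(x,0,iy)\big),\qquad R=R(x,T,iy).$$

Since $(\log\det Y_1)_x=-m_1y+i\operatorname{tr}v\varphi$, the limit $\Delta(\infty)$ exists, and

$$y\log|\Delta(0)|-y\log|\Delta(\infty)|\to0\qquad(y\to0).\tag{4.2}$$

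*Step 2.* By (2.5) and Montel's theorem, $R(x,T,z)$ converges along some sequence $x\to\infty$ to a function $R^\infty(z)$. This function is entire and of exponential type in $1/z$.

Letting $x\to\infty$ in (2.6) gives $R^\infty_{21}(iy)=0$ for all $y>0$, so $R_{21}^\infty\equiv0$. Then (2.5) yields $R_{11}^\infty(\bar z)^*R_{11}^\infty(z)=I$. So $\det R_{11}^\infty$ has no zeros. It also equals $1+ia/z+O(z^{-2})$ at infinity. By Hadamard's theorem it is $e^{ia/z}$.

Hence $\Delta(\infty)=e^{a/y}$, and (4.2) gives $a=\lim_{y\to0}y\log|\Delta(0)|$.

*Step 3.* By the Cauchy–Binet formula,

$$|\Delta(0)|\le C\,\|{\textstyle\bigwedge^{m_1}}R(0,T,iy)\|,$$

with $C$ independent of $y$. This exterior power solves a system as in Lemma 4.2 with $\zeta=1/y$. The eigenvalues of its coefficient are sums of $m_1$ eigenvalues of $jH_0$, so they are real and at most $h_+$. Therefore $a\le\int h_+$. ∎

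The same lemma shows that the existence hypothesis of [12, Theorem 3.2] never holds for SHG with zero seed and a nonzero pulse.

**Corollary 4.3.** *For SHG with zero seed and $u\ne0$, the backward solution blows up at a finite distance.*

**Proof.** Otherwise the change $t\to T-t$ gives a forward solution on the semi-strip with $f(T,z)=0$. Let $R=R(0,T,z)$ belong to this solution.

By (2.6), $R_{21}=-R_{22}f(0,z)$. Since $\det R=1$, it follows that $R_{22}\neq0$ in $\mathbb C_+$. By (2.5), $|R_{22}|\ge1$ for $\operatorname{Im}z\le0$, $z\neq0$. Hadamard's theorem gives $R_{22}=e^{-i\mathcal E(0)/z}$.

Thus $R_{22}(-iy)=e^{\mathcal E(0)/y}$. This contradicts Lemma 4.2, because $jH_0$ is nilpotent. ∎

## 5 Rate of conversion

From now on $\varepsilon=1$, $v_0=0$ and $H_0\ne0$, and the operators of Section 3 are taken with $t=T$. By (2.3), $E$ is nonincreasing. Put

$$\ell(y)=\max_{|z|=y}\log\|R(0,T,z)\|,\qquad \Theta(x)=\inf_{y>0}\big(\ell(y)+6xy\big),\qquad \nu(x)=\sqrt{xE(x)} .$$

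By the maximum principle, $\ell$ is nonnegative and nonincreasing. Both $\ell$ and $\Theta$ are determined by $H_0$ through a linear equation.

**Theorem 5.1.** *For all $x>0$,*

$$m^{-1/2}\nu(x)-2\le\Theta(x)\le9\nu(x)+\sum_{k\ge1}\nu(2^{-k}x).\tag{5.1}$$

*If $0<\rho<1$ and $\gamma=(1-\rho)/(1+\rho)$, then, as $x\to\infty$ and $y\to0$,*

$$E(x)=O(x^{-\gamma})\iff\ell(y)=O(y^{-\rho}),$$

$$E(x)\asymp x^{-\gamma}\iff\ell(y)\asymp y^{-\rho}.$$

**Proof.** *Step 1.* Put $\zeta=1/z$ and $\mathcal R(\zeta)=R(0,T,z)$. The integral equation for $R$ gives

$$\Phi(\zeta):=\beta_0(\cdot)R(0,\cdot,z)=\sum_{k\ge0}\zeta^kA^kB .$$

By (2.5),

$$\Phi(\zeta)^*\Phi(\zeta)=\mathcal R(\zeta)^*j\,\frac{\mathcal R(\zeta)-\mathcal R(\bar\zeta)}{i(\zeta-\bar\zeta)} .$$

Cauchy's estimate gives $\|\mathcal R'\|\le2ye^{\ell(y)}$ in the disc $|\zeta|\le1/(2y)$. Hence, in this disc,

$$\|\Phi(\zeta)\|\le\sqrt{2y}\,e^{\ell(y)},\qquad\text{and so}\qquad\|A^kB\|\le(2y)^{k+1/2}e^{\ell(y)}.\tag{5.2}$$

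Write $K(x)=\Gamma\Gamma^*$, where $\Gamma g=\int_0^x\Pi(s)g(s)\,ds$. Since $v_0=0$,

$$\Pi(s)=\sum_{k\ge0}\frac{(-is)^k}{k!}A^kBj^k .$$

The terms with $k<n$ contribute to $\Gamma$ an operator of rank at most $mn$. With $c=2xy$, (5.2) gives

$$\sigma_{mn+1}(\Gamma)\le\sqrt c\,e^{\ell(y)}\sum_{k\ge n}\frac{c^k}{k!}\le e^{\ell(y)+3c-n}.$$

Here we used $\sqrt c\le e^{c/4}$ and $\sum_{k\ge n}c^k/k!\le e^{ec-n}$. Minimizing over $y$ and using (3.3), we get

$$xE(x)\le\log\det(I+\Gamma\Gamma^*)\le m\sum_{n\ge0}\log\big(1+e^{2(\Theta(x)-n)}\big)\le m(\Theta(x)+2)^2 .$$

This is the left inequality in (5.1).

*Step 2.* By (2.4), $R(0,T,z)=W(x,T,z)^{-1}R(x,T,z)W(x,0,z)$. Gronwall's inequality and (2.5) give

$$\ell(y)\le\frac{E(x)}y+2xy+\int_0^x|v(s,T)|\,ds .$$

Choose $y=\sqrt{E(x)/x}$. By (2.3) and the Schwarz inequality, $\int_X^{2X}|v(s,T)|\,ds\le\nu(X)$. Summing over $X=2^{-k}x$ gives the right inequality in (5.1).

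*Step 3.* Put $b=\rho/(1+\rho)=(1-\gamma)/2$. We first compare $\ell$ with $\Theta$.

If $\ell=O(y^{-\rho})$, the choice $y=x^{b-1}$ gives $\Theta=O(x^b)$. If $\Theta(x)\le Cx^b$, then $\ell(y)\le 2Cx^b$ for some $y\le Cx^{b-1}$, and monotonicity gives $\ell=O(y^{-\rho})$.

If $\ell\ge cy^{-\rho}$ for small $y$, then $\Theta\ge c'x^b$, as one sees by separating $y\le x^{b-1}$ from $y>x^{b-1}$. For the converse, use $\ell(y)\ge\Theta(x)-6xy$ with $x=\delta y^{-1-\rho}$ and $\delta$ small.

It remains to compare $\Theta$ with $\nu$. Since $\nu(x)\le\sqrt{xE(0)}$ and $b<1/2$, a bound $\nu\le Cx^b$ for large $x$ extends to all $x>0$. So (5.1) shows that $\nu=O(x^b)$ if and only if $\Theta=O(x^b)$. It also shows that $\nu\asymp x^b$ implies $\Theta\asymp x^b$.

Conversely, let $\Theta\asymp x^b$. For a large fixed $n$, the terms with $k>n$ in (5.1) sum to at most $\Theta(x)/2$ for all large $x$. The remaining terms total at most $(9+n)\sqrt{xE(2^{-n}x)}$. Hence $E(2^{-n}x)\ge cx^{2b-1}=cx^{-\gamma}$. ∎

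For SHG, regularity of the phase alone now gives a rate.

**Proposition 5.2.** *Let $u=|u|e^{i\theta}\in L^2(0,T)$, where $\theta$ is continuous on $[0,T]$ and has finite $q$-variation for some $q\ge1$. Then $\ell(y)=O(y^{-q/(1+q)})$ and $\mathcal E(x)=O(x^{-1/(1+2q)})$.*

**Proof.** We use the method of [11]. Put $\xi_\theta=(\cos\theta,\sin\theta)^{\top}$ and $n_\theta=(-\sin\theta,\cos\theta)^{\top}$. A constant unitary change of basis turns $jH_0$ into $-2i|u|^2n_\theta\xi_\theta^{\top}$.

For $0<\delta<1$, cut $[0,T]$ into $O(\delta^{-q})$ intervals $[t_k,t_{k+1}]$ on which $|\theta-\theta(t_k)|\le\delta$. Let $P_k$ have rows $\xi_{\theta(t_k)}^{\top}$ and $\delta n_{\theta(t_k)}^{\top}$. On the $k$th interval $\|P_kn_\theta\xi_\theta^{\top}P_k^{-1}\|\le2\delta$, and also $\|P_{k+1}P_k^{-1}\|\le2$. Gronwall's inequality gives

$$\ell(y)\le C\delta^{-q}+\log(1/\delta)+4\delta\,\mathcal E(0)/y .$$

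Take $\delta=y^{1/(1+q)}$ and apply Theorem 5.1. ∎

## 6 Detuned pulses

**Theorem 6.1.** *Consider SHG with zero seed and a pulse $u\in C^3[0,T]$ such that $p=\operatorname{Im}(\bar uu')$ has no zeros on $[0,T]$. Then*

$$\lim_{x\to\infty}x^{1/3}\mathcal E(x)=\frac32\Big(\frac\tau2\Big)^{4/3},\qquad \tau=\int_0^T|p|^{1/2}dt .$$

Since $p=|u|^2\theta'$, this is (1.2). We first treat a self-similar pulse and then compare determinants.

**Lemma 6.2.** *For zero seed and the pulse $w(t)=t^{1/2+i}$ on $(0,\tau)$, the energy satisfies $\mathcal E_w(x)\sim\frac32(\tau/2)^{4/3}x^{-1/3}$.*

**Proof.** By Theorem 3.1, the problem with pulse $t^{1/2+i}$ has a unique solution in the quadrant $x,t\ge0$. Scaling invariance gives

$$u_1=t^{1/2+i}U(s),\qquad u_2=t^{2+2i}U_2(s),\qquad s=xt^2 .$$

Here

$$U'=-2\overline UU_2,\qquad U(0)=1,\qquad U_2(s)=\int_0^1t^{1+2i}U(st^2)^2dt .$$

These relations show that $U$ and $U_2$ are smooth and that $U$ has no zeros. With $D=s\,d/ds$, the second equation of (1.1) reads $DU_2=U^2/2-(1+i)U_2$.

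Put $\chi=DU/U=-2sU_2\overline U/U$ and $\omega=1+2\operatorname{Im}\chi$. Differentiation gives

$$D\chi=-i\omega\chi-s|U|^2 .$$

The imaginary part says that $D\omega=-2\omega\operatorname{Re}\chi$. Hence $\omega|U|^2$ is constant, and it equals $1$ at $s=0$. The real part then becomes

$$D^2\log\omega=\frac{2s}\omega-\omega^2+\omega .\tag{6.1}$$

This is a form of the degenerate third Painlevé equation. Detailed asymptotics of its solutions are known [7]. We need only the leading term, which has a short direct proof.

Put $\kappa=(2s)^{1/3}$ and $\omega=\kappa e^{\eta(\kappa)}$. Then (6.1) becomes

$$\eta''+\frac{\eta'}\kappa+\Psi'(\eta)=\frac{9e^\eta}\kappa,\qquad \Psi(\eta)=9\Big(e^{-\eta}+\frac{e^{2\eta}}2-\frac32\Big).\tag{6.2}$$

The function $\Psi$ is strictly convex, with minimum $\Psi(0)=0$. Define

$$\mathcal L=\frac{\eta'^2}2+\Psi(\eta)-\frac{9e^\eta}\kappa,\qquad\text{so that}\qquad \mathcal L'=-\frac{\eta'^2}\kappa+\frac{9e^\eta}{\kappa^2}.$$

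Since $e^\eta\le C(1+\Psi)$, for large $\kappa$ we have

$$\mathcal L+1\ge\tfrac12(1+\eta'^2+\Psi),\qquad \mathcal L'\le C(\mathcal L+1)\kappa^{-2}.$$

So $\mathcal L$, $\eta$ and $\eta'$ are bounded. It follows that $\int^\infty\eta'^2\,d\kappa/\kappa<\infty$ and that $\mathcal L$ has a limit.

Multiply (6.2) by $\eta/\kappa$ and integrate by parts. This gives $\int^\infty\eta\Psi'(\eta)\,d\kappa/\kappa<\infty$. As $0\le\Psi\le\eta\Psi'$, we obtain $\int^\infty(\eta'^2/2+\Psi)\,d\kappa/\kappa<\infty$. Therefore the limit of $\mathcal L$ is zero, and $\eta\to0$.

Thus $|U(s)|^2\sim(2s)^{-1/3}$, and

$$\mathcal E_w(x)=\frac1{2x}\int_0^{x\tau^2}|U(s)|^2ds\sim3\cdot2^{-7/3}\tau^{4/3}x^{-1/3}. \qquad ∎$$

**Proof of Theorem 6.1.** *Step 1: normalization.* Complex conjugation preserves (1.1), so assume $p>0$. The substitution $\tilde t=\int_0^t\sqrt p$, $\tilde u_1=p^{-1/4}u_1$ preserves (1.1) and $\mathcal E$. After it we have $T=\tau$, $u\in C^2$ and $p\equiv1$. Then $\operatorname{Im}(\bar uu'')=0$, so $u''=Qu$ with $Q$ real and continuous.

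*Step 2: a scalar determinant.* For any pulse $u\in L^2(0,\tau)$, the operator $A=A_u$ has kernel $2\operatorname{Im}\big(u(t)\overline{u(s)}\big)$ for $s<t$. The second column of $\Pi$ is $\Pi_2=e^{ixA}u$.

Put $\widehat S=e^{ixA}Se^{-ixA^*}$. By (3.1) and (3.4),

$$\widehat S_x=e^{ixA}\Pi(I-j)\Pi^*e^{-ixA^*}=2\,(e^{2ixA}u)(e^{2ixA}u)^* .$$

By (3.2), $(\log\det\widehat S)_x=2\Pi_2^*S^{-1}\Pi_2=2\mathcal E$.

For a sequence $\{g_k\}\subset L^2(0,\tau)$, let $\Gamma[g_k]:L^2(0,x)\to L^2(0,\tau)$ be the operator with kernel $\sqrt2\sum_{k\geq0}(2is)^kg_k(t)/k!$. We have shown that

$$\Lambda_u(x):=2\int_0^x\mathcal E\,ds=\sum_{n\ge1}\log\big(1+\sigma_n(\Gamma_u)^2\big),\qquad \Gamma_u=\Gamma[A_u^ku].\tag{6.3}$$

This applies both to our pulse $u$ and to $w$.

*Step 3: reduction to powers of $t$.* Since $p=1$ and $u''=Qu$, the function $\phi=(I-\zeta A_u)^{-1}u$ solves

$$\phi''=(Q+2\zeta)\phi,\qquad\phi(0)=u(0),\qquad\phi'(0)=u'(0).$$

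We use the classical transformation operator [8, Section 1.2]. For continuous $Q$ and any complex $c$, the solution of $-\phi''+Q\phi=\lambda^2\phi$ with $\phi(0)=1$, $\phi'(0)=c$ equals

$$\cos\lambda t+\int_0^t\mathcal K(t,s)\cos\lambda s\,ds,$$

where $\mathcal K$ is continuous and independent of $\lambda$. Put $\lambda^2=-2\zeta$ and compare powers of $\zeta$. We obtain a bounded, boundedly invertible operator $\mathcal T$ on $L^2(0,\tau)$ with

$$A_u^ku=\mathcal Te_k,\qquad e_k(t)=\frac{2^kt^{2k}}{(2k)!} .$$

For $w$, direct integration gives

$$A_wt^{1/2+i+2k}=\frac{t^{1/2+i+2k+2}}{2(k+1)(k+1+i)}.$$

In terms of Pochhammer symbols,

$$w_k:=A_w^kw=t^{1/2+i}\,\frac{(1/2)_k}{(1+i)_k}\,e_k .$$

With $\mathrm B$ denoting the beta function, introduce the Poisson and Sonine type operators

$$(P_+g)(t)=\frac{t^{1/2+i}}{\mathrm B(\frac12,\frac12+i)}\int_0^1r^{-1/2}(1-r)^{-1/2+i}g(t\sqrt r)\,dr,$$

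$$(P_-g)(t)=\frac2{\mathrm B(1+i,\frac12-i)}\int_0^ts^{1/2-i}\int_0^1r^{-1/4+i/2}(1-r)^{-1/2-i}g(s\sqrt r)\,dr\,ds .$$

The dilation $g\mapsto g(\cdot\sqrt r)$ has norm at most $r^{-1/4}$ on $L^2(0,\tau)$. So both operators are bounded. Evaluating the beta integrals gives

$$P_+e_k=w_k,\qquad P_-w_k=\frac2{2k+1}\int_0^ts\,e_k(s)\,ds=e_{k+1}.$$

Let $(Jg)(s)=\int_s^xg$, so that $\|J\|\le x$. Then

$$\Gamma_w=P_+\mathcal T^{-1}\Gamma_u,\qquad \Gamma_u=2i\,\mathcal TP_-\Gamma_wJ+\Gamma_0,$$

where $\Gamma_0$ is the rank one operator coming from the term $k=0$. For $x\ge1$ it follows that

$$\sigma_n(\Gamma_w)\le C\sigma_n(\Gamma_u),\qquad\sigma_{n+1}(\Gamma_u)\le Cx\,\sigma_n(\Gamma_w).\tag{6.4}$$

*Step 4: comparison.* Removing the first $n$ terms of the kernel of $\Gamma[e_k]$ gives

$$\sigma_{n+1}(\Gamma[e_k])\le\sqrt{2x\tau}\,e^{-n}\sum_{k\geq0}\frac{(4ex\tau^2)^k}{k!\,(2k)!}\le e^{Cx^{1/3}-n}\qquad(x\ge1).$$

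Here we used $\sum_k c^{3k}/(k!\,(2k)!)\le e^{2c}$. The same bound, with another constant, holds for $\Gamma_u$ and $\Gamma_w$.

For $M\ge1$,

$$\log(1+M^2\sigma^2)-\log(1+\sigma^2)\le\min\{2\log M,\ M^2\sigma^2\}.$$

Take $M=Cx$ and sum over the singular values. Use the first bound for the first $O(x^{1/3})$ indices and the second for the rest. The first term of (6.3) is itself $O(x^{1/3})$. So (6.4) yields

$$\Lambda_u(x)=\Lambda_w(x)+O(x^{1/3}\log x).$$

By Lemma 6.2, $\int_0^x\mathcal E\,ds\sim\frac94(\tau/2)^{4/3}x^{2/3}$. Since $\mathcal E$ is monotone, the monotone density theorem allows us to differentiate this relation. The theorem follows. ∎

The exponent $1/3$ persists when the detuning changes sign, as it does for a chirped pulse.

**Corollary 6.3.** *Let the seed be zero and let $u=|u|e^{i\theta}\in L^2(0,T)$, with $\theta$ continuous and of bounded variation. Suppose that on some interval $[t_1,t_2]$ we have $u\in C^3$ and $\operatorname{Im}(\bar uu')\ne0$. Then $\mathcal E(x)\asymp x^{-1/3}$.*

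**Proof.** Proposition 5.2 gives $\ell(y)=O(y^{-1/2})$. Let $\tilde\ell$ correspond to the pulse restricted to $[t_1,t_2]$. By Theorems 6.1 and 5.1, $\tilde\ell(y)\asymp y^{-1/2}$.

The monodromy matrix of the restricted pulse is $R(0,t_2,z)R(0,t_1,z)^{-1}$. The integral equation for $R$ and (5.2) give

$$\|R(0,t,z)\|\le1+Cy^{-1/2}e^{\ell(y)}\qquad(|z|=2y,\ 0\le t\le T).$$

By (2.5), the inverse obeys the same bound. Hence $\tilde\ell(2y)\le2\ell(y)+O(\log(1/y))$ as $y\to0$. So $\ell(y)\asymp y^{-1/2}$, and Theorem 5.1 applies. ∎
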